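# Torsion points near a hypersurface: a power saving, and convergence to the Mahler measure on general finite subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P\neq0$ be a Laurent polynomial in $d$ variables over $\overline{\mathbb Q}\subset\mathbb C$, with logarithmic Mahler measure $m(P)$. For a finite set $\Omega$ of torsion points of $\mathbb G_m^d$ put
$$\mathcal A_\Omega(P)=\frac1{|\Omega|}\sum_{\zeta\in\Omega,\ P(\zeta)\ne0}\log|P(\zeta)|.$$
For a finite subgroup $G$ let $G^\perp=\{b\in\mathbb Z^d:\zeta^b=1\text{ for all }\zeta\in G\}$. Let $\delta(G)$ be the least sup-norm of a non-zero vector of $G^\perp$, and put $\delta(\zeta)=\delta(\langle\zeta\rangle)$.

It is conjectured that $\mathcal A_G(P)\to m(P)$ as $\delta(G)\to\infty$. This is statement (B) of [Di]. It is the arithmetic form of the conjecture that periodic points of Noetherian algebraic $\mathbb Z^d$-actions grow at the rate of the entropy.

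### Best previously known results

* Dimitrov [Di] proved convergence for $G=\mu_N^d$, with no stated rate. His Diophantine theorem says that, for non-degenerate $P$, all but boundedly many $\zeta\in\mu_N^d$ outside finitely many torsion cosets satisfy $|P(\zeta)|\ge e^{-\varepsilon\varphi(N)}$. He conjectured that this extends to complex coefficients.
* Call $P$ *essentially atoral* if the Zariski closure of its zeros on $(S^1)^d$ is a finite union of proper torsion cosets and varieties of codimension at least 2. For such $P$, Dimitrov and Habegger [DH], refining Lind, Schmidt and Verbitskiy [LSV], obtained the error $O(\delta^{-\kappa})$ for some $\kappa>0$, both for groups and for Galois orbits. Their Conjecture 1.3 is the statement on orbits for all $P$. For general $P$, convergence is also known along special sequences of groups; see [Le].
* Habegger's theorem [Ha] gives polynomial lower bounds away from the cosets contained in $\{P=0\}$, with $O(X^\varepsilon)$ exceptions of order at most $X$.
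* For $P=1+x+x^{-1}+y+y^{-1}$, Cheng [Ch] showed that $O((\log 2N)^{11})$ points of $\mu_N^2$ satisfy $|P|<\exp(-C(\log 2N)^{13})$.

### New results

Call $P$ *non-degenerate* if it is irreducible over $\overline{\mathbb Q}$ and its Newton polytope has dimension $d$. This is Dimitrov's hypothesis on each component. No atorality is assumed in Theorems A and B.

**Theorem A.** Let $d\ge2$ and let $P$ be non-degenerate. There are $B,C,M$ such that, for every $N$, at most $M$ points $\zeta\in\mu_N^d$ satisfy
$$\delta(\zeta)>B\qquad\text{and}\qquad|P(\zeta)|<\exp\big(-CN^{1-1/(2d)}\big).$$

**Theorem B.** For the same $P$ there are $C,M,\kappa>0$ and a set $\mathcal E$ of torsion points with $0<|P|<1$ on $\mathcal E$, such that the following hold.

1. For $X\ge3$, the set $\mathcal E$ has $O((\log X)^C)$ elements of order at most $X$.
2. For every finite subgroup $G$, of exponent $N$ and with $\delta=\delta(G)$,
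$$\mathcal A_G(P)=m(P)+\frac1{|G|}\sum_{\zeta\in G\cap\mathcal E}\log|P(\zeta)|+O\Big(\frac{\log2\delta}{\delta}\Big),$$
and the sum over $G\cap\mathcal E$ is $O(\varphi(N))$.
3. If $\Omega$ is the Galois orbit of a torsion point $\zeta$, then $\mathcal A_\Omega(P)=m(P)+O(\delta(\zeta)^{-\kappa})$ after deleting at most $M$ terms, all indexed by points of $\mathcal E$.

In particular, for non-degenerate $P$, Conjecture 1.3 of [DH] holds for all orders outside a set with polylogarithmic counting function.

**Corollary C.** Let $P\ne0$ be arbitrary, and let $G$ have exponent $N$ and $\delta(G)=\delta$.

1. If $G\supset\mu_q^d$, then $\mathcal A_G(P)=m(P)+O(q^{-1}\log 2q)$.
2. Suppose that the Newton polytope of each irreducible factor of $P$ has dimension $1$ or $d$, which is automatic for $d=2$. Then
$$\mathcal A_G(P)=m(P)+O\Big(\frac{\log2\delta}\delta+\frac{\varphi(N)}{|G|}\Big).$$
Moreover, for each $\eta>0$ there is $\delta_0$ such that only $O_\eta((\log X)^C)$ groups with $|G|\le X$ and $\delta\ge\delta_0$ have $|\mathcal A_G(P)-m(P)|>\eta$.
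3. If $P$ is essentially atoral, then $\mathcal A_G(P)=m(P)+O(\delta^{-1}\log2\delta)$.

Part 1 contains Dimitrov's convergence theorem. The rates in parts 1 and 3 are optimal, since $\mathcal A_{\mu_N^d}(x_1-1)=(\log N)/N$.

By part 2, convergence for such $P$ can fail only along groups having a cyclic subgroup of bounded index. Even then it can fail only for polylogarithmically many of the $\asymp X^d$ groups of order at most $X$. By the dictionary recalled in [Di, §1] and [LSV, §1], these convergence statements give the growth rate of periodic points along the corresponding lattices $G^\perp$.

**Theorem D.** Let $U\subset\mathbb Z^d$ have $k$ elements, and put $\theta=1-1/(d(k+1))$. There are $C,M$ and a finite set $\mathcal H$ of subtori (the trivial one allowed), depending only on $U$, with the following property. For every *complex* Laurent polynomial $P$ supported in $U$, every $N$ and every $r>0$, the set
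$$\{\zeta\in\mu_N^d:|P(\zeta)|<r\exp(-CN^\theta)\}$$
is covered by at most $M$ cosets $\eta H$, with $\eta\in\mu_N^d$ and $H\in\mathcal H$, such that $|P|\le r$ on $\eta H\cap(S^1)^d$.

This proves Dimitrov's conjecture on complex coefficients, with a power saving, when $\{P=0\}$ contains no coset of positive dimension. In §4 we show that the conjecture as literally stated fails for $d=3$.

**What is not proved.** The conjecture for all $G$ remains open. The constants in Theorems A and B depend on $P$, whereas Dimitrov's exceptional cosets and number of exceptions depend only on $d$, $\deg P$ and $\varepsilon$.

**Sources of ideas.** Restricting to a one-dimensional subtorus and applying the theorem of Bombieri, Masser and Zannier follows [DH], which builds on work of Duke and Habegger; see also [Le]. Considering several points at once comes from [Di]. Section 6 uses the Bombieri–Pila determinant method. Arithmetic lower bounds for jets are used for a similar purpose in [Ch].

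## 2. Notation and quoted results

Implied constants depend only on the fixed polynomials and on constants already chosen. We write $\|\cdot\|$ for the sup-norm, $x^+=\max(x,0)$ and $\mathbf e(u)=(e^{2\pi iu_1},\dots,e^{2\pi iu_d})$. The height $h(z)$ is the sum of the logarithmic Weil heights of the coordinates of $z$. Put
$$Z_B=\bigcup_{0<\|b\|\le B}\{x:x^b=1\}.$$

Let $F=(F_i)$ be a finite tuple of Laurent polynomials over a number field $K$, each with at most $k$ terms. Put
$$|F(z)|=\max_i|F_i(z)|,\qquad T_F(z)=(-\log|F(z)|)^+.$$
Call $F$ *coprime* if its entries are not all zero and have no common non-unit factor over $\overline{\mathbb Q}$.

For $a\in\mathbb Z^d\setminus\{0\}$ write $F_i(xt^a)=\sum_jF_{ij}(x)t^j$, and let $F^a$ be the tuple of the non-zero $F_{ij}$. The following facts are immediate.

* Only finitely many tuples $F^a$ occur, up to reindexing.
* If $F(z)\neq0$, then $F^a(z)\ne0$.
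* We have $|F^a(zt^a)|=|F^a(z)|$ for $|t|=1$.
* If $F$ is coprime, so is $F^a$.

If $P$ is non-degenerate, then $P^a$ is coprime. Indeed, a common non-unit factor would divide $P$, hence equal $P$ up to a unit. But each entry of $P^a$ has its Newton polytope in a hyperplane, so it is not a multiple of $P$. For non-degenerate $P$ we put
$$T^*=\max_{a\ne0}T_{P^a}.$$

We use the following results.

**(Q1)** (Laurent [La].) The torsion zeros of $P\ne0$ lie in some $Z_B$.

**(Q2)** (Bombieri–Masser–Zannier [BMZ, Theorem 4.1].) If $F$ is coprime, there is $B$ such that $Z_B$ contains every zero of $F$ of the form $\eta\alpha^a$, with $\eta$ torsion, $\alpha\in\mathbb C^*$ and $a\in\mathbb Z^d$.

**(Q3)** (Turán–Nazarov [Na].) Let $Q\in\mathbb C[t^{\pm1}]$ have at most $k$ terms, and let $\|Q\|$ be the largest modulus of a coefficient. Then $\{t\in S^1:|Q(t)|<y\|Q\|\}$ has measure $O_k(y^{1/k})$ for $0<y\le1$.

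**(Q4)** (Habegger [Ha, Theorem 2].) Let $Y\subset\mathbb R^d$ be closed and definable in $\mathbb R_{\rm an}$. Let $Y^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. For $\varepsilon>0$ there are $c,\vartheta>0$ such that, for all $\lambda\ge1/\vartheta$ and $X\ge1$, at most $cX^\varepsilon$ rational points $u$ of height at most $X$ satisfy $\operatorname{dist}(u,Y)<X^{-\lambda}$ and $\operatorname{dist}(u,Y^{\rm alg})\ge X^{-\vartheta\lambda}$. The distance to the empty set is $\infty$.

**(Q5)** (Binyamini–Novikov–Zak [BNZ, §1.2].) Let $Y\subset[0,1]^p$ be restricted sub-Pfaffian, of dimension $\mu$, bounded format and degree $D$. For $r\in\mathbb N$ and $\varepsilon>0$, the set $Y$ lies in the $\varepsilon$-neighbourhood of the images of polynomially many (in $D,r,|\log\varepsilon|$) maps $(0,1)^\mu\to Y$, all of whose derivatives of order at most $r$ are bounded by 1.

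**(Q6)** (Mahler [Ma].) For each $n$ there is $c$ such that $|Q(\pi)|\ge(2\|Q\|)^{-c}$ for all non-zero $Q\in\mathbb Z[t]$ of degree at most $n$. Taking real and imaginary parts gives a bound of the same form at $2\pi i$.

## 3. Coprime tuples at torsion points

**Lemma 1.** If $\Sigma\subset\mathbb G_m^d(\overline{\mathbb Q})$ is finite and stable under $\operatorname{Gal}(\overline{\mathbb Q}/K)$, then
$$\sum_{z\in\Sigma,\ F(z)\ne0}T_F(z)\ll\sum_{z\in\Sigma}(1+h(z)).$$
In particular, $T_F(\zeta)\ll\varphi(N)$ if $\zeta\in\mu_N^d$ and $F(\zeta)\ne0$.

*Proof.* Suppose $F_i(z)\ne0$. The sum over the orbit of $z$ is at most $[K(z):\mathbb Q]\,h(F_i(z))\ll[K(z):K](1+h(z))$. ∎

For a finite subgroup $G$ let $\delta=\lambda_1\le\dots\le\lambda_d=L$ be the successive minima of $G^\perp$. Minkowski's theorem gives $|G|\asymp\lambda_1\cdots\lambda_d$. Hence $\delta^d\ll|G|\ll L^d$. Also $L\le|G|$.

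**Lemma 2.** There is a primitive $a\in\mathbb Z^d$ such that $n=|G\cap\{t^a:t\in\mathbb C^*\}|$ satisfies $n\gg L\|a\|$.

*Proof.* For $d=1$ take $a=1$. Otherwise take $a$ orthogonal to independent vectors realizing $\lambda_1,\dots,\lambda_{d-1}$. Then $a\cdot G^\perp=n\mathbb Z$, so
$$|G|=\operatorname{covol}(G^\perp\cap a^\perp)\,\frac n{\|a\|_2}\ll\lambda_1\cdots\lambda_{d-1}\frac n{\|a\|}.\qquad∎$$

Fix this $a$ for each $G$, and put $\Delta=\|a\|$. Choose a subtorus complementary to $\{t^a\}$, and write points of $G$ as $\zeta=gt^a$ with $g$ in that subtorus. Then $g$ runs over a group $G'$ of order $\nu=|G|/n$. For each $g$, the parameter $t$ runs over a coset of $\mu_n$. We have
$$\nu\Delta\ll|G|/L,\qquad\Delta\ll L^d.\tag{1}$$
Where $F\neq0$, put $V_F=T_F-T_{F^a}$.

**Proposition 3.** Let $F$ be coprime and let $B$ be as in (Q2). There is $C$ such that, for every $G$,
$$\sum_{\zeta\in G\setminus Z_B}\big(V_F(\zeta)-C\log2L\big)^+\ll|G|/L .$$

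*Proof.* By (Q2), $F$ does not vanish on $G\setminus Z_B$. Let $\zeta=gt^a$ be a point of this set with $v=V_F(\zeta)>C\log 2L$. Choose $i$ such that $Q(\tau)=F_i(g\tau^a)$ has $\|Q\|=|F^a(\zeta)|$. Then $|Q(t)|\le e^{-v}\|Q\|$. Multiply $Q$ by a power of $\tau$ to make it a polynomial of degree $O(\Delta)$ with $Q(0)\ne0$.

Let $r$ be the minimum of $1$ and the distance from $t$ to the roots of $Q$. We claim that $r\ll\Delta e^{-v/k}$, and may assume $r>0$. Write $Q=\sum c_j\tau^{m_j}$. Applying $\prod_{j'\ne j}(\tau\frac d{d\tau}-m_{j'})$ isolates the $j$-th term and multiplies it by a non-zero integer. Together with $|Q^{(l)}(t)|\le|Q(t)|(\deg Q/r)^l$, this gives
$$|c_j|\ll\sum_{l<k}\Delta^{k-1-l}|Q^{(l)}(t)|\ll|Q(t)|(\Delta/r)^k.$$
The claim follows.

If $C$ is large, there is therefore a root $\alpha$ of $Q$ such that $z=g\alpha^a$ satisfies
$$\|z-\zeta\|\le e^{-v/(3k)},\qquad|F(z)|\le e^{-v/(4k)}.$$
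Since $|G|\ll L^d$, for large $C$ we also have $\|z-\zeta\|<1/|G|$ and $|z^b-\zeta^b|<1/|G|$ for $\|b\|\le B$.

Distinct $|G|$-th roots of unity are at distance at least $4/|G|$. Hence the map $\zeta\mapsto z$ is injective, and $z\notin Z_B$. By (Q2), $F(z)\ne0$. Thus $v\le4kT_F(z)<\infty$.

All these $z$ lie in the set $\Sigma$ of points $g\alpha^a$, where $g\in G'$ and $\alpha\in\mathbb C^*$ is a root of some non-zero $F_i(g\tau^a)$. This set is Galois-stable over $K$ and has $O(\nu\Delta)$ elements.

Each $F_i(g\tau^a)$ has at most $k$ coefficients, all of bounded height. By Gauss's lemma and Landau's inequality, the heights of its roots have sum $O(1)$. Since $h(g\alpha^a)\ll\Delta h(\alpha)$, we get $\sum_\Sigma(1+h(z))\ll\nu\Delta$. Lemma 1 and (1) finish the proof. ∎

**Corollary 4.** If $F$ is coprime, there is $B$ such that $T_F(\zeta)\ll N^{1-1/d}$ for all $\zeta\in\mu_N^d\setminus Z_B$.

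*Proof.* For $d=1$ the tuple has no zeros, so $T_F$ is bounded on $S^1$. For $d\ge2$ take $G=\langle\zeta\rangle$. Lemma 1 gives $T_{F^a}(\zeta)=T_{F^a}(g)\ll\nu\ll|G|/L$. Proposition 3 then gives $T_F(\zeta)\ll|G|/L+\log2L\ll N^{1-1/d}$. ∎

## 4. Proofs of Theorems A and D

**Lemma 5.** For any tuple $F$ on $\mathbb G_m^n$ there are $C$ and finitely many torsion cosets, on each of which the restriction of $F$ is not coprime, such that every $\xi\in\mu_N^n$ with $T_F(\xi)>CN^{1-1/n}$ lies in one of them.

*Proof.* If $F$ is not coprime, take the whole torus. Otherwise Corollary 4 puts $\xi$ in $Z_B$, which is a finite union of torsion cosets of dimension $n-1$. Identifying each of these with $\mathbb G_m^{n-1}$ multiplies $N$ by a bounded factor, and we use induction. On a coset of dimension zero, either $F$ vanishes or $T_F$ is a finite constant. ∎

**Proof of Theorem A.** Apply Lemma 5 to $(P(x),P(y))$ on $\mathbb G_m^{2d}$. Let $H$ be one of the resulting cosets, with projections $p_1,p_2$ to $\mathbb G_m^d$.

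If some $p_i(H)$ is a proper torsion coset, we enlarge $B$ so that $p_i(H)\subset Z_B$ and discard $H$.

Otherwise $P\circ p_1$ and $P\circ p_2$ are non-zero on $H$ and vanish on a common irreducible divisor $W$. Let $S$ be the identity component of the kernel of $p_1$ on the subtorus underlying $H$. Since $S$ is connected, it stabilizes every component of $\{P\circ p_1=0\}$, and in particular $W$.

The fibres of $p_2$ have dimension $\dim H-d$, so $p_2(W)$ is dense in $\{P=0\}$. Hence the subtorus $p_2(S)$ stabilizes $\{P=0\}$. If $p_2(S)$ contained some $\{t^a\}$ with $a\neq0$, then $P^a$ would vanish on $\{P=0\}$, contrary to coprimality. So $p_2(S)$ is trivial, and therefore so is $S$. Thus $p_1:H\to\mathbb G_m^d$ has finite degree $M_H$.

Now fix one point $\zeta$ satisfying the two inequalities of the theorem. Every such point $\xi$ has $(\zeta,\xi)$ in one of the remaining cosets $H$. So there are at most $\sum_HM_H$ points $\xi$. ∎

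**Proof of Theorem D.** By scaling, take $r=1$. Let $S$ be the set to be covered. If the moduli of the coefficients of $P$ have sum at most 1, the whole torus is an admissible coset. So assume that some coefficient has modulus at least $1/k$.

Consider the $(k+1)\times k$ matrix $(x_j^\beta)$, with $0\le j\le k$ and $\beta\in U$, where $x_0,\dots,x_k$ are blocks of $d$ variables. Let $F_j$ be the minor omitting row $j$. It is non-zero and does not involve $x_j$. A common factor of the $F_j$ therefore involves no block, up to a unit. So $F=(F_j)$ is coprime, and it depends only on $U$.

For $\zeta_0,\dots,\zeta_k\in S$, a column operation gives
$$|F(\zeta_0,\dots,\zeta_k)|\le k\cdot k!\,e^{-CN^\theta}.$$
If $C$ is large, Corollary 4 forces $(\zeta_0,\dots,\zeta_k)\in Z_B$.

It follows that $S$ is covered by $(2B+1)^{d(k+1)}$ sets of the form $\{x^b=\omega\}$ with $0<\|b\|\le B$. For otherwise we could choose $\zeta_0,\dots,\zeta_k\in S$ successively so that $\zeta_0^{b_0}\cdots\zeta_j^{b_j}\ne1$ whenever $b_j\ne0$ and all $\|b_i\|\le B$.

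Each set $\{x^b=\omega\}$ is a union of at most $B$ cosets of a subtorus $H_b\cong\mathbb G_m^{d-1}$. Write those which meet $S$ as $\eta H_b$ with $\eta\in\mu_N^d$. The restriction of $P(\eta x)$ to $H_b$ is supported in a set of at most $k$ elements that depends only on $U$ and $b$. Induction on $d$ finishes the proof, the case $d=0$ being trivial. ∎

If $\{P=0\}$ contains no coset of positive dimension, then by compactness all cosets in Theorem D are points once $r$ is small. This gives Dimitrov's conjecture for such $P$.

**A counterexample for $d=3$.** By Baire's theorem there is $(\alpha,\beta)\in(S^1)^2$ lying within $e^{-N_j}$ of points $\xi_j\in\mu_{N_j}^2$ with $\delta(\xi_j)\to\infty$. The polynomial $P=x-\alpha+z(y-\beta)$ is irreducible, and its Newton polytope has dimension 3. We have $|P|\le2e^{-N_j}$ on $\{\xi_j\}\times\mu_{N_j}$. For fixed $B$, only boundedly many of these $N_j$ points lie in $Z_B$. So Dimitrov's Diophantine theorem does not extend verbatim to complex coefficients.

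## 5. Tail estimates

A *sample* $\Omega$ is either a finite subgroup $G$ (type I), or the set of generators of a finite cyclic subgroup $G$ (type II, a Galois orbit). We keep the notation $\delta,L,a,\Delta,n,\nu$ attached to $G$. Put
$$\rho(x)=x^{-1}\log2x\ \text{ in type I},\qquad\rho(x)=x^{-1/2}\ \text{ in type II}.$$

The character $\zeta\mapsto\zeta^b$ has order at least $\delta/\|b\|$ on $G$. In type II, $\Omega\cap Z_B$ is empty once $\delta>B$. With Lemma 1 this gives, in both types,
$$|\Omega\cap Z_B|+\sum_{\zeta\in\Omega\cap Z_B,\ F(\zeta)\ne0}T_F(\zeta)\ll|\Omega|/\delta.\tag2$$

Given a subset $\Omega'\subset\Omega$, we write $\mathbb E'f=|\Omega|^{-1}\sum_{\zeta\in\Omega'}f(\zeta)$.

**Lemma 6.** Let $F$ be any tuple that does not vanish on $\Omega'$, and fix $C$. For $s\ge0$,
$$\mathbb E'(T_F-2s)^+\le\mathbb E'(T_{F^a}-s)^++\mathbb E'(V_F-C\log2L)^++O\big(e^{-s/k}+\rho(\delta)\big).$$

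*Proof.* Pointwise we have
$$(T_F-2s)^+\le(T_{F^a}-s)^++(V_F-C\log2L)^++\min\{(V_F-s)^+,\,C\log2L\}.$$
We show that the proportion of points of $\Omega$ with $V_F>y\ge0$ is $O(e^{-y/k}+L^{-1})$ in type I and $O(e^{-y/k}+L^{-2/3})$ in type II. Integrating over $s\le y\le s+C\log2L$ then bounds the last term, since $\rho(L)\ll\rho(\delta)$.

Fix $g\in G'$ and choose $Q$ as in Proposition 3. The inequality $V_F(gt^a)>y$ implies $|Q(t)|<e^{-y}\|Q\|$. As $|Q|^2$ is a trigonometric polynomial of degree $O(\Delta)$, this confines $t$ to $O(\Delta)$ arcs. By (Q3) their total measure is $O(e^{-y/k})$.

An arc of normalized measure $\sigma$ contains $\sigma n+O(1)$ points of a coset of $\mu_n$. Since $\Delta/n\ll1/L$, this settles type I.

In type II, if the fibre over $g$ meets $\Omega$, the intersection is obtained from a coset of $\mu_n$ by deleting one coset of $\mu_{n/p}$ for each prime $p\mid n$ with $p\nmid\nu$. It has $n'\ge\varphi(n)$ points. By inclusion–exclusion, an arc contains $\sigma n'+O(2^{\omega(n)})$ of them, where $\omega(n)$ is the number of primes dividing $n$. Finally $\Delta2^{\omega(n)}/\varphi(n)\ll L^{-2/3}$, because $n\ll L^d$. ∎

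**Proposition 7.** If $F$ is coprime, there is $c>0$ such that, for all samples and all $s\ge0$,
$$\frac1{|\Omega|}\sum_{\zeta\in\Omega,\ F(\zeta)\ne0}(T_F(\zeta)-s)^+\ll e^{-cs}+\rho(\delta).$$

*Proof.* We use induction on $d$. For $d=1$, $T_F$ is bounded on $S^1$. For $d\ge2$, by (2) it suffices to treat $\Omega'=\Omega\setminus Z_B$. Apply Lemma 6. By Proposition 3 its second term is $\ll|G|/(L|\Omega|)\ll\rho(\delta)$.

For the first term, recall that $F^a$ is one of finitely many coprime tuples. Up to monomial factors, each of them is the pull-back of a coprime tuple under a fixed surjection $\varpi:\mathbb G_m^d\to\mathbb G_m^{d-1}$. The map $\varpi$ takes the uniform measure on $\Omega$ to the uniform measure on a sample of the same type, and $\delta(\varpi G)\gg\delta$. So the induction hypothesis applies. ∎

**Lemma 8.** Let $P\ne0$ and $c>0$. Suppose that $P$ does not vanish on $\Omega'$, that $|\Omega\setminus\Omega'|\ll|\Omega|/\delta$, and that
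$$\mathbb E'(T_P-s)^+\ll e^{-cs}+\rho(\delta)\qquad(s\ge0).\tag3$$
Then $\mathbb E'\log|P|-m(P)$ is $O(\delta^{-1}\log2\delta)$ in type I, and $O(\delta^{-\kappa})$ in type II for some $\kappa=\kappa(P,c)>0$.

*Proof.* For $s\ge1$ put $f_s=\max(\log|P|,-s)$. Then $|f_s|\ll s$ on $(S^1)^d$ and $\log|P|=f_s-(T_P-s)^+$. Applying (Q3) along a direction that separates the exponents of $P$ gives $\int f_s=m(P)+O(e^{-s/k})$. Let $D_s$ be the absolute difference between the mean of $f_s$ over $\Omega$ and $\int f_s$. Then
$$\big|\mathbb E'\log|P|-m(P)\big|\ll D_s+s/\delta+e^{-s/k}+e^{-cs}+\rho(\delta).$$

*Type I.* By the transference theorem, the lattice dual to $G^\perp$ has covering radius $O(1/\delta)$. So the Voronoi cells of $G$ have diameter $O(1/\delta)$. The boundary of $\{|P|<y\}$ in $(S^1)^d$ is semialgebraic, of bounded complexity and of dimension less than $d$. It is therefore covered by $O(\delta^{d-1})$ balls of radius $1/\delta$, uniformly in $y$ [YC, Chapter 5].

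Hence the proportion of $G$ in $\{|P|<y\}$ differs from the measure of this set by $O(1/\delta)$. Integrating with respect to $\log y$ gives $D_s\ll s/\delta$. Take $s$ to be a large multiple of $\log2\delta$.

*Type II.* The function $f_s$ is $O(e^s)$-Lipschitz, so its Fejér mean of order $H$ approximates it within $O(e^sH^{-1/2})$. For $0<\|b\|\le H$, the mean of $\zeta^b$ over $\Omega$ has modulus at most $1/\varphi(q)$, where $q\ge\delta/H$ is the order of $\zeta^b$. Thus
$$D_s\ll e^sH^{-1/2}+sH^d(H/\delta)^{1/2}.$$
Take $H=\lceil\delta^{1/(2d+2)}\rceil$ and $s=1+\frac14\log H$. ∎

## 6. Counting small values

In this section $P$ is non-degenerate with $k$ terms, $f=P\circ\mathbf e$, and $X\ge3$. By Lemma 1, $T_P(\zeta)\ll X$ whenever $\zeta$ has order at most $X$ and $P(\zeta)\ne0$.

**Proposition 9.** There is $C$ such that all but $O(X^{1/4})$ torsion points $\zeta$ of order at most $X$ with $P(\zeta)\ne0$ satisfy
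$$T_P(\zeta)\le C(\log X+T^*(\zeta)).$$

*Proof.* Let $Y=\{u\in[0,1]^d:f(u)=0\}$. If $Y$ is empty, then $T_P$ is bounded. Otherwise Łojasiewicz's inequality gives $\operatorname{dist}(u,Y)\ll|f(u)|^{2c}$ on $[0,1]^d$, for some $c>0$.

A point $w\in Y^{\rm alg}$ lies on an irreducible complex algebraic curve on which $f$ vanishes. By Ax's theorem [Ax], the Zariski closure of the image of this curve under $\mathbf e$ is a coset of positive dimension. So $P^a(\mathbf e(w))=0$ for some $a\neq0$. Hence
$$T^*(\mathbf e(u))\ge-\log\operatorname{dist}(u,Y^{\rm alg})-O(1).$$

Let $\zeta=\mathbf e(u)$, with $u\in[0,1)^d$, satisfy $T_P(\zeta)>C\log X$ for a large $C$. Then $\operatorname{dist}(u,Y)<e^{-cT_P(\zeta)}$. Take $\vartheta$ from (Q4) with $\varepsilon=1/5$. Choose $\lambda=2^j/\vartheta$, with $j\ge0$, such that
$$\lambda\log X\le cT_P(\zeta)<2\lambda\log X.$$
Only $O(\log X)$ values of $j$ occur. By (Q4), with $O(X^{1/5}\log X)$ exceptions we get $T^*(\zeta)\ge\frac12\vartheta cT_P(\zeta)-O(1)$. ∎

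The next result extends Cheng's theorem, with unspecified exponents, to all non-degenerate $P$ and to all orders up to $X$ simultaneously. Note that $T^*$ is bounded on $(S^1)^2$ when $d=2$.

**Proposition 10.** There is $C$ such that all but $O((\log X)^C)$ torsion points $\zeta$ of order at most $X$ with $P(\zeta)\ne0$ satisfy
$$T_P(\zeta)\le C\big((\log X)^C+T^*(\zeta)\big).$$

*Proof.* Let $X$ be large and $\ell=\lceil\log X\rceil$. The word "poly" stands for a quantity bounded by $\ell^c$, where $c$ depends only on $P$.

Let $T\ge\ell^{c_0}$. None of the poly bounds below depends on $T$, and $c_0$ is chosen at the end to exceed all their exponents. Let $S$ be the set of rational $u\in[0,1)^d$, with common denominator at most $X$, such that
$$T^*(\mathbf e(u))\le T,\qquad|f(u)|\le e^{-3kT}.$$
It suffices to prove $|S|\le{\rm poly}$. Indeed, a point with $6k(\ell^{c_0}+T^*)<T_P<\infty$ comes from $S$ for one of $O(\ell)$ values $T=2^j\ell^{c_0}$.

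By Bézout's theorem, applied $d$ times starting from $\mathbb C^d$, it suffices to prove the following.

> *If $W\subset\mathbb C^d$ is irreducible, of dimension $p\ge1$ and of poly degree, then some polynomial of poly degree vanishes on $S\cap W$ but not on $W$.*

**Step 1: equations and a vector field.** Renumber the coordinates so that $u'=(u_1,\dots,u_p)$ is algebraically independent on $W$. For $j>p$ let $R_j(u',u_j)$ be the irreducible polynomial vanishing on $W$. Its degree is at most $\deg W$.

Suppose some polynomial in $u',u_j$ of degree at most $\deg R_j$, not proportional to $R_j$, vanishes on $S\cap W$. Then we are done. Otherwise, by Cramer's rule, we may take $R_j$ with integer coefficients of size at most $e^{\rm poly}$.

The polynomial $J=\prod_{j>p}\partial_jR_j$ does not vanish identically on $W$. The variety
$$W'=\{R_{p+1}=\dots=R_d=0,\ J\ne0\}$$
is smooth of dimension $p$, and it agrees with $W$ near each point of $W\cap W'$. For $v\in\mathbb Z^p$ put $\partial_v=\sum_{j\le p}v_j\partial_j$ and
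$$\mathcal D=J\partial_v-\sum_{j>p}\frac J{\partial_jR_j}(\partial_vR_j)\,\partial_j .$$
This vector field has integer polynomial coefficients and kills every $R_j$.

Call two exponents $\beta,\beta'$ of $P$ equivalent if $(\beta-\beta')\cdot u$ is constant on $W$. Let $\beta_1,\dots,\beta_l$ represent the classes, and split $f=f_1+\dots+f_l$ accordingly. Put $\psi_j=\mathcal D(\beta_j\cdot u)$. By avoiding at most $k^2$ proper subspaces, we can choose a bounded $v$ for which the $\psi_j$ are pairwise distinct on $W$.

We may discard the points of $S\cap W$ at which $J\prod_{j<j'}(\psi_j-\psi_{j'})$ vanishes, since this polynomial can be included as a factor in the one we seek. Let $u$ be a remaining point.

**Step 2: some derivative of $f$ is not small.** On $W\cap W'$ we have $\mathcal Df_j=2\pi i\,\psi_jf_j$. Hence
$$\mathcal D^bf=\sum_jB_{bj}(u,2\pi i)f_j,\qquad B_{0j}=1,\quad B_{b+1,j}=\mathcal DB_{bj}+\tau\psi_jB_{bj}\in\mathbb Z[u,\tau].$$
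At our point, $\det(B_{bj}(u,\tau))_{0\le b<l,\,1\le j\le l}$ is a polynomial in $\tau$ of bounded degree. Its coefficients are rational, with numerators and denominators at most $e^{\rm poly}$. Its leading coefficient is the Vandermonde determinant of the $\psi_j(u)$, which is non-zero. By (Q6), its value at $2\pi i$ has modulus at least $e^{-\rm poly}$.

Since $p\ge1$, the differences of equivalent exponents are all orthogonal to some integer vector $a\ne0$. The entries of $P^a\circ\mathbf e$ are then sums of some of the $f_j$, so $\max_j|f_j(u)|\ge e^{-T}/k$. Inverting the matrix gives
$$|\mathcal D^bf(u)|\ge e^{-T-\rm poly}\quad\text{for some }b<k.$$

**Step 3: $u$ is near a set of smaller dimension.** Let $\gamma(s)$ be the trajectory of $\mathcal D$ through $u$. On a disc of radius $e^{-\rm poly}$ it is holomorphic, stays within distance 1 of $u$, and has speed at most $e^{\rm poly}$. It is real for real $s$.

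Put $\sigma=e^{-2T}$. Use Cauchy's estimate for the Taylor remainder of order $k$, together with the equivalence of norms on polynomials of degree less than $k$. This gives
$$\max_{0\le s\le\sigma}|f(\gamma(s))|\ge\sigma^{k-1}e^{-T-\rm poly}-\sigma^ke^{\rm poly}>e^{-2kT}.$$
The non-zero rational number $J(u)$ has modulus at least $e^{-\rm poly}$, so this arc stays in $W'$. Therefore, for every $y\in(e^{-3kT},e^{-2kT})$, the point $u$ lies within $e^{-T}$ of
$$Y_y=\{w\in W'\cap[-1,2]^d:|f(w)|=y\}.$$

These sets are fibres of a definable function on a set of dimension at most $p$. So we can fix $y$ with $\dim Y_y<p$. Let $Y\subset[0,1]^p$ be the image of $Y_y$ under
$$w\mapsto\tfrac13(w_1+1,\dots,w_p+1).$$
It is restricted sub-Pfaffian, of bounded format and poly degree, and these bounds do not depend on $y$. The images $q$ of our remaining points lie within $e^{-T}$ of $Y$, and each has common denominator at most $3X$.

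**Step 4: determinants.** Put $n=\ell^{2p}$, $r=n\ell^2$ and $H=\binom{n+p}p$. Then $r^{p-1}\le H/2$, and we may assume $T\ge r$. By (Q5) there are poly many maps $\phi$, with derivatives of order at most $r$ bounded by 1, such that each $q$ lies within $2e^{-r}$ of the image of one of them.

Compose a monomial of degree at most $n$ with $\phi$. The result has derivatives of order $r$ bounded by $n^r$. It therefore differs from its Taylor polynomial of degree less than $r$ by at most $(np)^r/r!\le e^{-r}$. These Taylor polynomials lie in a space of dimension at most $r^{p-1}$.

Take any $H$ points $q$ attached to the same $\phi$. Form the matrix of the values at these points of the $H$ monomials of degree at most $n$. It is the sum of a matrix of rank at most $H/2$ with entries bounded by 2, and a matrix with entries bounded by $3ne^{-r}$. Its determinant thus has modulus at most
$$4^HH!\,(3ne^{-r})^{H/2}<(3X)^{-nH}.$$
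The determinant is rational with denominator at most $(3X)^{nH}$, so it is zero.

Hence a non-zero polynomial in $u'$ of degree at most $n$ vanishes at all the points attached to $\phi$. The product of these polynomials over all $\phi$ has poly degree. It does not vanish on $W$, because $u'$ is algebraically independent on $W$. ∎

## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Take $B$ large enough for (Q1) and Theorem A, and take $C$ from Proposition 10. Let $\mathcal E$ be the set of torsion points $\zeta\notin Z_B$ with
$$T_P(\zeta)>C\big((\log(3\operatorname{ord}\zeta))^C+T^*(\zeta)\big).$$
Applying Proposition 10 to the ranges $X/3<\operatorname{ord}\zeta\le X$ and summing gives part 1, with exponent $C+1$.

Let $\Omega$ be a sample. Put $X=3|G|$ and $\Omega'=\Omega\setminus(Z_B\cup\mathcal E)$. Since $d\ge2$,
$$X^{1/3}/|\Omega|\ll|G|^{-1/2}\ll1/\delta.\tag4$$
By (2), (4) and part 1, $|\Omega\setminus\Omega'|\ll|\Omega|/\delta$.

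We now verify (3). Recall that $\log X\ll\log2L$. Proposition 9 and the definition of $\mathcal E$ give
$$T_P\le C_1(\log2L+T^*)+R\quad\text{on }\Omega',$$
where $0\le R\ll(\log X)^C$ and $R$ is supported on $O(X^{1/4})$ points. By (4), $\mathbb E'R\ll1/\delta$.

Since $V_P\le T_P$, we obtain for any $C_2>0$
$$\big(V_P-C_1(1+C_2)\log2L\big)^+\le C_1(T^*-C_2\log2L)^++R.$$
Apply Proposition 7 to the finitely many coprime tuples that define $T^*$. For large $C_2$, the right side has $\mathbb E'$-mean $O(\rho(\delta))$. Lemma 6, with Proposition 7 applied to $P^a$, now yields (3).

So Lemma 8 applies. By (2), the points of $\Omega\cap Z_B$ contribute $O(1/\delta)$ to $\mathcal A_\Omega(P)$. Therefore
$$\mathcal A_\Omega(P)=m(P)-\frac1{|\Omega|}\sum_{\zeta\in\Omega\cap\mathcal E}T_P(\zeta)+\begin{cases}O(\delta^{-1}\log2\delta)&\text{in type I},\\ O(\delta^{-\kappa})&\text{in type II}.\end{cases}\tag5$$

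Let $N$ be the exponent of $G$. By Theorem A and part 1, after removing at most $M$ terms the sum in (5) is
$$O\big(N^{1-1/(2d)}(\log3N)^{C+1}\big).\tag6$$
Each removed term is $O(\varphi(N))$ by Lemma 1, and so is (6). This proves part 2. In type II, the quantity (6) divided by $|\Omega|=\varphi(N)$ is $O(N^{-1/(3d)})=O(\delta^{-1/3})$. This proves part 3. ∎

**Proof of Corollary C.** By (Q1) and (2), $\mathcal A_G$ is additive over the factors of $P$ up to $O(1/\delta)$. We may therefore assume that $P$ is irreducible.

Up to a monomial, $P=P_0\circ\varpi$, where $\varpi:\mathbb G_m^d\to\mathbb G_m^{d_0}$ is a split surjection and $P_0$ is non-degenerate. Then
$$\mathcal A_G(P)=\mathcal A_{\varpi G}(P_0),\qquad m(P)=m(P_0),\qquad\delta(\varpi G)\gg\delta.$$

Suppose $d_0=1$, so that we may take $P_0=x-\alpha$. Then $\mathcal A_{\mu_n}(P_0)$ equals $n^{-1}\log|\alpha^n-1|$, or $n^{-1}\log n$ if $\alpha^n=1$. By Baker's theorem [BW], $|\alpha^n-1|\ge(2n)^{-O(1)}$ when $\alpha^n\neq1$. So the error is $O(n^{-1}\log2n)$, which suffices for all three parts. Assume from now on that $d_0\ge2$.

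*Part 1.* The group $\varpi G$ contains $\mu_q^{d_0}$. Its order is therefore at least $q$ times its exponent, and $\delta(\varpi G)\ge q$. Apply Theorem B(2).

*Part 2.* Here $d_0=d$, and the estimate is Theorem B(2). Suppose that the error exceeds $\eta$ and that $\delta$ is large in terms of $\eta$. By (5) and (6), some $\zeta\in G\cap\mathcal E$ has $T_P(\zeta)\gg\eta|G|$. By Lemma 1, $\operatorname{ord}\zeta\gg\eta|G|$. So $G^\perp$ has index $O(1/\eta)$ in $\langle\zeta\rangle^\perp$, and each $\zeta$ accounts for $O_\eta(1)$ groups. Apply Theorem B(1).

*Part 3.* Since $d_0\ge2$, the hypersurface $\{P=0\}$ is not a torsion coset. So the Zariski closure of its zeros on $(S^1)^d$ has codimension at least 2. This closure is defined over $\overline{\mathbb Q}$, because algebraic points are dense among those zeros. It is therefore the zero set of a coprime tuple $F$.

Łojasiewicz's inequality gives $T_P\ll1+T_F$ on $(S^1)^d$. Proposition 7 then gives (3) for $\Omega'=G\setminus Z_B$, with $B$ large. Lemma 8 and (2) finish the proof. ∎
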